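\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{theo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\title{Poisson boundary of a relativistic diffusion \\ in curved space-times: the generic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the Poisson boundary of the relativistic diffusion with the causal boundary on space-times without symmetry. In the conformal class of every globally hyperbolic space-time of dimension at least three, the two boundaries coincide for a generic metric. For a dense set of metrics in the same class, the Poisson boundary is strictly larger and consists of affinely parametrized light rays. We also prove that the two boundaries coincide on every space-time of bounded geometry in which light is uniformly redshifted.
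\end{abstract}

\section{Introduction}

On a simply connected Riemannian manifold of pinched negative curvature, the bounded harmonic functions are described by the limit of Brownian motion on the sphere at infinity \cite{anderson,sullivan,AS}. It is natural to look for a Lorentzian counterpart of this fact. The relevant process is the \emph{relativistic diffusion}, defined by Dudley \cite{dudley} in Minkowski space-time and by Franchi and Le Jan \cite{flj} on any Lorentz manifold $\M$. Its paths are timelike curves whose velocity undergoes a covariant Brownian perturbation. Their behavior at infinity is recorded by the Poisson boundary, that is, by the invariant sigma field or, equivalently, the bounded harmonic functions.
\par\medskip
Two geometric descriptions of this boundary have been proposed. Franchi and Le Jan conjectured that it is made of classes of light rays, see \cite{flj,franchi,AT20}. The other candidate is the causal boundary $\partial\M_c^+$ of Geroch, Kronheimer and Penrose \cite{GKP}, in which every path has an endpoint $\xi_\infty$. Bailleul \cite{bailleul08} proved that $\xi_\infty$ generates the invariant sigma field in Minkowski space-time, and Angst obtained the first result in non-constant curvature.

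\begin{theo}[\cite{angst}]
In a spatially flat Robertson--Walker space-time whose expansion function is increasing, log-concave and of exponential growth, the invariant sigma field of the relativistic diffusion is generated by $\xi_\infty$.
\end{theo}

Angst asked how far this link between the two boundaries extends. With Tardif \cite{AT20}, he then treated the space-times of constant curvature and a large family of expanding Robertson--Walker space-times. In many of them further invariants appear, and the authors regard this as the typical situation in the presence of curvature. To our knowledge, all published determinations of the Poisson boundary concern space-times with a large isometry group, on which the d\'evissage method of \cite{AT16} relies.
\par\medskip
Our main result applies to all globally hyperbolic space-times. The causal boundary and the light rays depend only on the conformal class of the metric, whereas the diffusion depends on the metric itself. We therefore fix a conformal class and let the metric vary in it.

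\begin{theo}[Theorems \ref{the.generic} and \ref{the.rays} below]\label{theo.main}
Let $\M$ be a globally hyperbolic space-time of dimension at least three. Equip its conformal class with the topology of smooth convergence on compact sets.
\begin{enumerate}
\item For a dense $G_\delta$ set of metrics, the relativistic diffusion has infinite lifetime and its invariant sigma field is generated by $\xi_\infty$.
\item For a dense set of metrics, the diffusion converges to a random affinely parametrized light ray, which generates the invariant sigma field. This sigma field is strictly larger than $\sigma(\xi_\infty)$.
\end{enumerate}
\end{theo}

Thus both descriptions occur in every conformal class, and the causal one is the rule in the sense of Baire. By the second point, ``dense $G_\delta$'' cannot be improved to ``open and dense'' in any class. A category statement says nothing about a given metric, and our conformal factors satisfy no field equation. We therefore complement it with a criterion that can be checked on a given space-time. In this criterion, the redshift of light plays the part of negative curvature.

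\begin{theo}[Theorem \ref{the.red} below]\label{theo.red}
Suppose that $\M$ has bounded geometry with respect to a Cauchy time function, and that the frequency of light rays decays at a uniform exponential rate. Then the invariant sigma field of the relativistic diffusion is generated by $\xi_\infty$.
\end{theo}

No symmetry is assumed here, nor any convergence of the metric to a model.
\par\medskip
For Theorem \ref{theo.main}, we view the conformal factor as a variable mass and use it to act on the particle. The obstacle is that the Liouville measure is invariant, so that the paths cannot be concentrated in phase space. We concentrate their positions only, by means of moving walls of large mass. This gathers almost all the paths near finitely many points whose futures are pairwise disjoint. The momenta may then be huge, but they are erased by a thin layer of still larger mass. Two flights at the speed of light in random directions erase what is left of the position. In the end, the particle remembers only which of the disjoint futures it has entered, and this can be read from $\xi_\infty$. The passage from such an approximate statement to a generic property follows the pattern of Oxtoby and Ulam \cite{OU}.

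For Theorem \ref{theo.red}, we combine martingale convergence with a Harnack-type property, as in the classical proofs of Fatou theorems \cite{ancona}. The geometric input is that redshift makes past light cones contract.
\par\medskip
Section \ref{sec.background} sets up the notation and Section \ref{sec.results} contains the precise statements. All the proofs are given in Section \ref{sec.proofs}.

\section{Geometric and probabilistic backgrounds}\label{sec.background}

Throughout, $(\M,g)$ is a smooth, connected, time-oriented, globally hyperbolic Lorentz manifold of dimension $d+1\geq 3$, and the noise parameter $\sigma>0$ is fixed. By \cite{BS}, we can write $\M=\R\times\Sigma$, where the slices $\{t\}\times\Sigma$ are spacelike Cauchy hypersurfaces, orthogonal to the lines $\R\times\{x\}$. The metrics conformal to $g$ are then
\[
g_m:=m^2\,(-dt^2+h_t),\qquad m\in\C:=C^\infty(\M,(0,+\infty)),
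\]
for a fixed family $(h_t)$ of Riemannian metrics on $\Sigma$. With the topology of smooth convergence on compact sets, $\C$ is a Baire space. Every neighborhood of $m_0\in\C$ contains all the functions that agree with $m_0$ on $\{t\leq a\}$, provided $a$ is large enough.

We write $I^\pm$ and $J^\pm$ for chronological and causal futures and pasts. We use the following standard facts \cite{oneill}. The causal relation is closed. The set $J^+(K)\cap\{t\leq T\}$ is compact when $K$ is. A point of $J^+(\xi)\setminus I^+(\xi)$ other than $\xi$ is joined to $\xi$ by a null geodesic. A \emph{future set} is a non-empty open set $F$ with $I^+(F)\subset F$. A future-directed causal curve cannot leave such a set.

The \emph{causal boundary} $\partial\M_c^+$ is the collection of the sets $I^-(\gamma)$, where $\gamma$ is a future-inextendible timelike curve \cite{GKP}. It carries the sigma field generated by the sets $\{P\in\partial\M_c^+ : \xi\in P\}$, $\xi\in\M$. Countably many points $\xi$ suffice to generate it.
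\par\medskip
The relativistic diffusion of $g_m$ lives on the bundle $T^1_+\M$ of future unit vectors. Its generator is $\mathcal L=\mathcal L_0+\frac{\sigma^2}{2}\Delta_{\mathcal V}$, where $\mathcal L_0$ is the geodesic vector field and $\Delta_{\mathcal V}$ is the Laplacian of the hyperbolic fibers \cite{flj}. For a future unit vector $\dot\xi$, write
\[
g_m(\dot\xi,\cdot)=-H\,dt+p,\qquad p\in T^*\Sigma,\qquad H=\sqrt{m^2+|p|^2},
\]
where $|p|$ is the norm for $h_t$. This identifies $T^1_+\M$ with $\R\times T^*\Sigma$ for all $m$ at once. When parametrized by $t$, the geodesic flow is generated by the Hamiltonian vector field $X_H=\partial_pH\cdot\partial_x-\partial_xH\cdot\partial_p$, and the proper time is given by $ds=m^2H^{-1}dt$. Moreover,
\begin{equation}\label{eqn.vertical}
\Delta_{\mathcal V}=(m^2h_{ij}+p_ip_j)\,\partial_{p_i}\partial_{p_j}+d\,p_i\partial_{p_i},\qquad \Delta_{\mathcal V}\,p_i=d\,p_i,\qquad \Delta_{\mathcal V}H=d\,H .
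\end{equation}
Hence $\mathcal L=m^{-2}H\,(\partial_t+\A)$, where
\begin{equation}\label{eqn.A}
\A:=X_H+\frac{\sigma^2m^2}{2H}\,\Delta_{\mathcal V}
=X_H+\frac{\sigma^2m^2}{2}\,\partial_{p_i}\left(\frac{m^2h_{ij}+p_ip_j}{H}\,\partial_{p_j}\right).
\end{equation}
The last expression is in divergence form with respect to the Liouville measure $\lambda=dx\,dp$. This feature is well known in relativistic kinetic theory, see for instance \cite{bailleul10}.

We always parametrize the diffusion by $t$. It is then the process $Z_t=(x_t,p_t)$ in $T^*\Sigma$ with time-dependent generator $\A$, and $\xi_t=(t,x_t)$ is its path in $\M$. We denote by $Q_{s,t}$ its transition kernels and by $\Pb_{(s,z)}$ its law when $Z_s=z$. Kernels and maps act on measures from the right, and $\|\cdot\|$ is the total variation norm. ``Absolutely continuous'' refers to $\lambda$ on $T^*\Sigma$ and to the volume on $\Sigma$.

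\begin{rmk}\label{rem.step}
The operator $\A$ involves no time derivative of $m$. It therefore makes sense when $m$ is only \emph{stepwise smooth}, that is, when $m$ agrees with an element of $\C$ on each slab of a finite subdivision of the time axis. The process $Z_t$ is then continuous across the jumps of $m$. We use such functions as an intermediate step.
\end{rmk}

Setting $m=0$ in (\ref{eqn.A}) gives $\A_0:=X_{|p|}$, which generates the null geodesic flow $N_{s,t}$ on
\[
\mathcal N:=T^*\Sigma\setminus\{p=0\}.
\]
This flow is globally defined, preserves $\lambda$, and commutes with the dilations of $p$. By recording the state at time $0$, we regard $\mathcal N$ as the space of affinely parametrized light rays, up to translation of the parameter.

The following assumptions are used in Theorem \ref{the.red} only.

\begin{hyp}\label{hyp}\noindent
\begin{enumerate}
\item (Bounded geometry.) Uniformly in $t\geq0$, the injectivity radius of $h_t$ is bounded below, and the curvature of $h_t$, the tensor $\partial_th_t$ and the function $\log m$ are bounded together with each of their covariant and time derivatives.
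\item (Redshift.) There are $C_0\geq1$ and $\kappa>0$ such that, along every light ray,
\[
|p_t|\leq C_0\,e^{-\kappa(t-s)}\,|p_s|\qquad\hbox{for all } t\geq s\geq0 .
\]
\end{enumerate}
\end{hyp}

\begin{rmk}
The frequency measured by the observers orthogonal to the slices is $|p|/m$, whence the name of the second condition. Along a light ray, $\frac{d}{dt}\log|p_t|=-\frac12\partial_th_t(\dot x_t,\dot x_t)$. The condition thus holds as soon as $\partial_th_t\geq2\kappa h_t$, but it only constrains averages along light rays, in the spirit of \cite{BGV}. Hypothesis \ref{hyp} is satisfied by de Sitter space-time and by the anisotropic metrics $-dt^2+\sum_ie^{2\kappa_it}dx_i^2$ with all $\kappa_i>0$. It is also satisfied by all their perturbations of bounded geometry for which $\partial_th_t$ stays uniformly positive. These perturbations need not decay.
\end{rmk}

\section{Statement of the results}\label{sec.results}

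\subsection{Transition laws and invariant sigma field}

We start with some basic properties of the kernels $Q_{s,t}$.

\begin{prop}\label{pro.basic}
Let $m\in\C$, $s<T$ and $z=(x,p)\in T^*\Sigma$.
\begin{enumerate}
\item Under $\Pb_{(s,z)}$, the process $Z_t$ is defined for all $t\geq s$.
\item The measure $Q_{s,T}(z,\cdot)$ is absolutely continuous. Suppose that $(s_n,z_n)\to(s,z)$, and that data $(m_n,h_n)$ converge smoothly to $(m,h)$ on a neighborhood of $J^+(s,x)\cap\{t\leq T\}$. Then the corresponding kernels satisfy $\|Q^n_{s_n,T}(z_n,\cdot)-Q_{s,T}(z,\cdot)\|\to0$.
\item If $\rho\leq C\lambda$ for a constant $C$, then $\rho Q_{s,T}\leq C\lambda$.
\end{enumerate}
\end{prop}

By the first point, the path $(\xi_t)$ is future-inextendible, even when its total proper time, or \emph{lifetime}, is finite. Its endpoint in the causal boundary is
\[
\xi_\infty:=I^-(\{\xi_t,\ t\geq s\})\in\partial\M_c^+ .
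\]
Since $t$ is a coordinate of the state space and increases along the paths, the invariant sigma field of the relativistic diffusion is the tail field $\Inv:=\bigcap_T\sigma(Z_t,\ t\geq T)$. Bounded $\mathcal L$-harmonic functions $u$ correspond to bounded $\Inv$-measurable variables $\Psi$ through
\[
u(s,z)=\E_{(s,z)}[\Psi],\qquad \Psi=\lim_{t\to+\infty}u(t,Z_t)\quad\hbox{almost surely}.
\]
The variable $\xi_\infty$ is $\Inv$-measurable. We say that \emph{the Poisson boundary of $g_m$ is the causal boundary} if every bounded $\mathcal L$-harmonic function can be written
\[
u(s,z)=\E_{(s,z)}[\psi(\xi_\infty)],\qquad (s,z)\in\R\times T^*\Sigma,
\]
with $\psi$ bounded and measurable on $\partial\M_c^+$. Equivalently, $\Inv=\sigma(\xi_\infty)$ up to negligible sets, for every starting law.

\subsection{Poisson boundary for a generic metric}

\begin{thm}\label{the.generic}
There is a dense $G_\delta$ subset $\mathcal R$ of $\C$ such that, for every $m\in\mathcal R$, the relativistic diffusion of $g_m$ has almost surely infinite lifetime from every starting point, and the Poisson boundary of $g_m$ is the causal boundary.
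\end{thm}

The proof also shows which conformal classes admit a Liouville theorem.

\begin{cor}\label{cor.liouville}
The conformal class of $g$ contains a metric whose bounded $\mathcal L$-harmonic functions are all constant if and only if any two points of $\M$ have intersecting futures. In that case, $g_m$ has this property for every $m\in\mathcal R$.
\end{cor}

\subsection{Poisson boundary and light rays}

When $p_t\neq0$, let $Y_t:=N_{t,0}(Z_t)\in\mathcal N$. This is the light ray that has the same position and momentum as the diffusion at time $t$.

\begin{thm}\label{the.rays}
Let $m_0\in\C$ and $a\in\R$. There is $m\in\C$, equal to $m_0$ on $\{t\leq a\}$, such that for every starting point:
\begin{enumerate}
\item $Y_t$ converges almost surely to a light ray $Y_\infty\in\mathcal N$, whose law is absolutely continuous;
\item $\Inv=\sigma(Y_\infty)$ up to negligible sets;
\item almost surely $\xi_\infty$ is the chronological past of $Y_\infty$, and $\sigma(\xi_\infty)$ is strictly smaller than $\Inv$, even up to negligible sets.
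\end{enumerate}
\end{thm}

\subsection{Poisson boundary in the presence of redshift}

\begin{thm}\label{the.red}
If $g_m$ satisfies Hypothesis \ref{hyp}, then the Poisson boundary of $g_m$ is the causal boundary.
\end{thm}

\section{Proofs of the results}\label{sec.proofs}

Section \ref{sec.prelim} collects the facts about transition laws. Theorems \ref{the.generic}, \ref{the.rays} and \ref{the.red} are proved in Sections \ref{sec.generic}, \ref{sec.rays} and \ref{sec.red}, which are independent of one another.

\subsection{Transition laws}\label{sec.prelim}

\begin{proof}[Proof of Proposition \ref{pro.basic}]
Up to time $T$, the path stays in the compact set $J^+(s,x)\cap\{t\leq T\}$. Over this set, (\ref{eqn.vertical}) gives
\begin{equation}\label{eqn.H}
(\partial_t+\A)H=\partial_tH+\frac{d\,\sigma^2}{2}\,m^2\leq CH ,
\end{equation}
so the momentum does not explode. This is the first point.

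Locally, $\partial_t+\A$ is the sum of a drift and of squares of vector fields spanning the $p$-directions. The brackets of the $\partial_{p_i}$ with the drift have $x$-components $\partial_p^2H$, an invertible matrix since $m>0$. H\"ormander's theorem \cite{hormander} thus applies to $\partial_t+\A$ and to its adjoint, and $Q_{s,t}(z,\cdot)$ has a smooth density for $t>s$. The constants in the subelliptic estimates depend only on finitely many derivatives of the coefficients and on a lower bound for these brackets \cite{kohn}. The densities of $Q^n_{s_n,t}(z_n,\cdot)$ solve the adjoint equations and are bounded in $L^1_{\rm loc}$, so they are bounded in $C^\infty_{\rm loc}$ near $t=T$. They converge weakly, by the usual stability of stochastic differential equations. Hence they converge pointwise, and Scheff\'e's lemma gives the second point.

By (\ref{eqn.A}), the adjoint $\A^*$ with respect to $\lambda$ is obtained by changing the sign of $X_H$. It has no term of order zero, and generates a diffusion running backward in time, in duality with $Z$. The density of $\rho Q_{s,T}$ is therefore an average of the density of $\rho$, which gives the third point.
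\end{proof}

\begin{lem}\label{lem.duhamel}
Let $\rho$ be an absolutely continuous probability measure on $T^*\Sigma$.
\begin{enumerate}
\item Suppose that $m$ depends only on $t$ on $[s,T]$. Then $\|\rho Q_{s,T}-\rho N_{s,T}\|\to0$ as $\int_s^T(m^2+m^3)\,dt\to0$.
\item Suppose that $m$ is stepwise smooth with a jump at time $s$. For small $\delta>0$, one can modify $m$ on $[s,s+\delta]$ so as to remove this jump, in such a way that the new kernels satisfy $\|\rho Q^\delta_{s,s+\delta}-\rho Q_{s,s+\delta}\|\to0$ as $\delta\to0$. The modification does not depend on $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be smooth and compactly supported on $[s,T]\times T^*\Sigma$. If $\varphi$ is continuous with compact support, then $Q_{t,T}\varphi$ is a solution of $(\partial_t+\A)u=0$ bounded by $\sup|\varphi|$. Testing this equation against $f$ gives
\begin{equation}\label{eqn.duhamel}
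\|(f_s\lambda)Q_{s,T}-f_T\lambda\|\leq\int_s^T\|(\partial_t-\A^*)f_t\|_{L^1(\lambda)}\,dt .
\end{equation}
Markov kernels contract the total variation norm, so we may assume that $\rho=f_s\lambda$ with $f_s$ smooth and compactly supported in $\mathcal N$.

For the first point, let $f_t$ be the density of $\rho N_{s,t}$. Then $(\partial_t-\A^*)f_t=(\A_0^*-\A^*)f_t$. On compact subsets of $\mathcal N$, the coefficients of $\A-\A_0$ and of its adjoint are $O(m^2+m^3)$, and (\ref{eqn.duhamel}) concludes.

For the second point, let $m^-,m^+\in\C$ be the pieces of $m$ before and after $s$. On $[s,s+\delta]$, pass from $m^-$ to $m^+$ by a convex combination whose weight is a smooth function of $t$. On compact sets, the coefficients of $\A^*$ stay bounded as $\delta\to0$. Taking $f_t=f_s$ in (\ref{eqn.duhamel}) shows that both measures are within $O(\delta)$ of $\rho$.
\end{proof}

We end with a reduction. Fix a probability measure on $T^*\Sigma$ with a positive density. For an integer $j\geq0$, let $\Pb_j$ be the law of the diffusion started at time $j$ with this distribution. If $s<j$, then $\Pb_{(s,z)}$ is absolutely continuous with respect to $\Pb_j$ on $\sigma(Z_t,\ t\geq j)$. It is therefore enough to identify $\Inv$ under each $\Pb_j$. Indeed, if $\Psi=\psi_j(\xi_\infty)$ holds $\Pb_j$-almost surely, with $|\psi_j|\leq\sup|\Psi|$, then $\psi=\limsup_j\psi_j$ represents $\Psi$ for all starting points.

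\subsection{Poisson boundary for a generic metric}\label{sec.generic}

The proof of Theorem \ref{the.generic} has four steps. We show that the position can be made to follow a timelike flow (Lemma \ref{lem.wall}), and we choose a flow that gathers the paths (Lemma \ref{lem.gather}). We then erase the memory of the gathered paths (Lemmas \ref{lem.layer} and \ref{lem.flight}), and conclude by a category argument.

\subsubsection{Confinement by moving walls}

A \emph{drift} on $[a,b]$ is a compactly supported time-dependent vector field $w$ on $\Sigma$, stepwise smooth in time, such that $\sup|w|_{h_t}<1$. We denote by $\Phi_t$ its flow started at time $a$.

\begin{lem}\label{lem.wall}
Suppose that $Z_a$ has an absolutely continuous law $\rho$. Let $w$ be a drift on $[a,b]$, let $U\subset\Sigma$ be open, and let $\eps>0$. There is a stepwise smooth $m$ on $[a,b]\times\Sigma$ for which
\[
\Pb\big(x_b\in\Phi_b(U)\big)\geq\Pb(x_a\in U)-\eps .
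\]
\end{lem}

\begin{proof}
Treating the pieces of $w$ one after the other, we may assume that $w$ is smooth. Let $v:=\sup|w|<1$. Choose a measure $\rho'\leq\rho$ of mass at least $\Pb(x_a\in U)-\eps/2$, with a bounded density and a compact support whose projection $K_0$ lies in $U$. Shrinking $U$ around $K_0$, we may assume that $U$ is relatively compact. In the rest of the proof, $\Pb$ and $\E$ refer to the process started from $\rho'$.

Let $\Lambda>1$, and let $K$ be compact with $K_0\subset K\subset U$. Take a smooth function $\bar m:\Sigma\to[1,\Lambda]$, equal to $1$ on $K$ and to $\Lambda$ outside $U$. Set
\[
m(t,x):=\bar m(\Phi_t^{-1}(x)),\qquad\hbox{so that}\qquad\partial_tm+w\cdot\partial_xm=0 .
\]
Consider the energy $\mathcal E:=H-p\cdot w$, which satisfies $(1-v)H\leq\mathcal E\leq2H$. In local coordinates,
\[
(\partial_t+X_H)\mathcal E=\frac{m\,(\partial_tm+w\cdot\partial_xm)}{H}
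+\frac{(\partial_th^{ij}+w\cdot\partial_xh^{ij})\,p_ip_j}{2H}-p\cdot\partial_tw-\frac{p_i\,\partial_jw^i\,h^{jk}p_k}{H}.
\]
The first term vanishes and the others are $O(|p|)$. Also $\Delta_{\mathcal V}\mathcal E=d\,\mathcal E$ by (\ref{eqn.vertical}). Hence, as long as $x\in\Phi_t(\overline U)$,
\begin{equation}\label{eqn.energy}
(\partial_t+\A)\mathcal E\leq C\,\mathcal E+d\,\sigma^2m^2,
\end{equation}
with a constant $C$ that depends neither on $\Lambda$ nor on $K$ and $\bar m$.

Let $\tau$ be the first time at which $\mathcal E\geq(1-v)\Lambda$. For $t<\tau$ we have $H<\Lambda$. So $|p_t|<\Lambda$ and $m(t,x_t)<\Lambda$, and the latter forces $x_t\in\Phi_t(U)$. By (\ref{eqn.energy}) and It\^o's formula,
\[
(1-v)\Lambda\,e^{-C(b-a)}\,\Pb(\tau\leq b)\leq\int\mathcal E\,d\rho'+d\,\sigma^2\,\E\int_a^{\tau\wedge b}m^2(t,x_t)\,dt .
\]
The first term on the right does not depend on $\Lambda$ or $K$, because $\bar m=1$ on $K_0$. If $D$ bounds the density of $\rho'$, the third point of Proposition \ref{pro.basic} bounds the last expectation by
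\[
(b-a)+\Lambda^2D\int_a^b\lambda\big\{(x,p) : x\in\Phi_t(U\setminus K),\ |p|<\Lambda\big\}\,dt .
\]
For each $\Lambda$, we can take $K$ so large in $U$ that this is at most $b-a+1$. Then $\Pb(\tau\leq b)=O(1/\Lambda)$, which is less than $\eps/2$ for $\Lambda$ large.
\end{proof}

\subsubsection{Gathering the paths}

\begin{lem}\label{lem.gather}
Let $\mu$ be an absolutely continuous probability measure on $\Sigma$, let $a\in\R$ and $\eps>0$. There are $b>a$, pairwise disjoint future sets $F_1,\dots,F_\ell$ and points $(b,q_i)\in F_i$ with the following property. For every open set $O\subset\Sigma$ containing $q_1,\dots,q_\ell$, there is a drift on $[a,b]$ such that $\mu(\Phi_b^{-1}(O))>1-\eps$.
\end{lem}

\begin{proof}
Choose a relatively compact open set $V$ with $\mu(V)>1-\eps$, and $v>0$ such that $v^2h_t\leq h_a/4$ on $V$ for $t\in[a,a+1]$. By Vitali's covering theorem, $V$ contains finitely many disjoint closed normal balls for $h_a$, with centers $y_1,\dots,y_r$ and radii less than $v$, whose interiors have total mass greater than $1-\eps$.

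Partition $\{1,\dots,r\}$ into classes $G_1,\dots,G_\ell$ such that each set
\[
F_i:=\bigcap_{n\in G_i}I^+(a+1,y_n)
\]
is non-empty, with $\ell$ as small as possible. Such partitions exist, since singletons will do. The $F_i$ are future sets. They are pairwise disjoint, for otherwise two classes could be merged. Each of them meets every sufficiently late slice, so we can choose $b$ and points $(b,q_i)\in F_i$.

Now let $O$ be given. For $n\in G_i$, join $(a+1,y_n)$ by a smooth timelike curve to a point of $(\{b\}\times O)\cap F_i$, these endpoints being distinct. Since $\dim\M\geq3$, a $C^1$-small perturbation with fixed endpoints makes the curves pairwise disjoint. By a partition of unity and the convexity of the unit ball of $h_t$, they are integral curves of $\partial_t+w$ for some drift $w$ on $[a+1,b]$. Its flow maps a neighborhood $O'$ of $\{y_1,\dots,y_r\}$ into $O$.

On $[a,a+1]$, let $w$ be zero outside the balls. In each ball, let $w$ point radially inward, with $h_a$-norm at most $v$. We take this norm equal to $v$ except very near the center and the boundary, where $w$ is cut off smoothly. Then $|w|_{h_t}\leq1/2$. Since the radii are less than $v$, this flow carries into $O'$ any prescribed compact subset of the open balls, once the cut-off regions are thin enough. We choose this subset of mass greater than $1-\eps$.
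\end{proof}

\subsubsection{Loss of memory}

For a measure $\rho$ on $T^*\Sigma$, let $\bar\rho$ be its projection on $\Sigma$. Fix a time $b$. For $y\in\Sigma$, consider Dudley's diffusion in the flat space-time $\R\times T_y\Sigma$ with metric $-dt^2+h_b(y)$, started at rest at the origin. Let $P_y\in T_y^*\Sigma$ be its momentum at time $1$. The law of $P_y$ is absolutely continuous and invariant under rotations. For $R>0$, define a kernel from $\Sigma$ to $T^*\Sigma$ by
\[
S^R_b(y,\cdot):=\hbox{law of }(y,RP_y).
\]
The next lemma says that a thin layer of large mass erases the momentum.

\begin{lem}\label{lem.layer}
Let $\rho$ be an absolutely continuous probability measure on $T^*\Sigma$, and let $m=R$ on $[b,b+1/R]\times\Sigma$. Then $\|\rho Q_{b,b+1/R}-\bar\rho S_b^R\|\to0$ as $R\to+\infty$.
\end{lem}

\begin{proof}
By linearity and approximation, we may assume that $\bar\rho$ is supported in a compact subset of a chart. For a starting point $(y,p_0)$, use the variables
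\[
\tilde t=R(t-b),\qquad \tilde x=R(x-y),\qquad \tilde p=p/R .
\]
The metric $g_m$ becomes $-d\tilde t^{\,2}+h_{b+\tilde t/R}(y+\tilde x/R)$, which converges smoothly on compact sets to $-d\tilde t^{\,2}+h_b(y)$. The new momentum is $\tilde p$, and its initial value $p_0/R$ tends to $0$. By Proposition \ref{pro.basic}, the law of $(\tilde x,\tilde p)$ at time $\tilde t=1$ converges in total variation to the corresponding law $k_y(\tilde x,\tilde p)\,d\tilde x\,d\tilde p$ for Dudley's diffusion.

Put $f(y,\tilde x,\tilde p):=\bar\rho(y)\,k_y(\tilde x,\tilde p)$, where $\bar\rho(y)$ is the density of $\bar\rho$ in the chart. The function $f$ is integrable. By dominated convergence in $(y,p_0)$, the density of $(x,\tilde p)$ at time $b+1/R$ is within $o(1)$ in $L^1$ of
\[
\int f(x-\tilde x/R,\tilde x,\tilde p)\,d\tilde x .
\]
Translations are continuous in $L^1$, so this converges in $L^1$ to $\int f(x,\tilde x,\tilde p)\,d\tilde x$. The latter is the density of $\bar\rho S^1_b$. Dilating the momentum by $R$ gives the result.
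\end{proof}

For $b<b'$, let $\Pi_{b,b'}(y,\cdot)$ be the law of the position at time $b'$ of a light ray emitted from $(b,y)$ in a uniformly distributed direction. Take $m=R$ on $[b,b+1/R]$, then $m=\delta$ on $[b+1/R,b']$. We claim that, for every absolutely continuous $\rho$,
\begin{equation}\label{eqn.flight}
\lim_{R\to+\infty}\ \lim_{\delta\to0}\ \big\|\,\overline{\rho Q_{b,b'}}-\bar\rho\,\Pi_{b,b'}\big\|=0 .
\end{equation}
Indeed, by Lemma \ref{lem.duhamel}, the measure $\rho Q_{b,b'}$ tends to $\rho Q_{b,b+1/R}N_{b+1/R,b'}$ as $\delta\to0$. By Lemma \ref{lem.layer}, this is within $o(1)$ of $\bar\rho S_b^RN_{b+1/R,b'}$. The null flow commutes with dilations, so the last measure has the same projection on $\Sigma$ as $\bar\rho S_b^1N_{b+1/R,b'}$. This converges in total variation to $\bar\rho S_b^1N_{b,b'}$, because $\bar\rho S^1_b$ is absolutely continuous and the flow is continuous and preserves $\lambda$. Finally, the projection of $\bar\rho S_b^1N_{b,b'}$ is $\bar\rho\,\Pi_{b,b'}$ by rotation invariance.

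Two such flights erase small differences of position.

\begin{lem}\label{lem.flight}
Let $q\in\Sigma$ and $\eps>0$. For all small enough $\eta>0$, the kernel $\Pi:=\Pi_{b,b+\eta}\Pi_{b+\eta,b+2\eta}$ satisfies $\|\Pi(y,\cdot)-\Pi(q,\cdot)\|\leq3\eps$ for all $y$ in a neighborhood of $q$.
\end{lem}

\begin{proof}
Use a smooth $h_t$-orthonormal frame near $(b,q)$. Then $\Pi(y,\cdot)$ is the image of the uniform law on $\mathbb S^{d-1}\times\mathbb S^{d-1}$ by a map $\Gamma_y$ that depends smoothly on $y$. In a chart adapted to the frame at $q$, the map $(\Gamma_q-q)/\eta$ converges in $C^1$ to $(\omega_1,\omega_2)\mapsto\omega_1+\omega_2$ as $\eta\to0$. The limit is a submersion on the set $\{\omega_1\neq\pm\omega_2\}$, which has full measure since $d\geq2$.

Take a smooth function $0\leq\chi\leq1$, compactly supported in this set, with mean at least $1-\eps$. For $\eta$ small, $\Gamma_q$ is a submersion on the support of $\chi$. By the local normal form of submersions, the image of $\chi\,d\omega_1d\omega_2$ by $\Gamma_y$ has a density which is continuous in $L^1$ at $y=q$. The remaining part of $\Pi(y,\cdot)$ has mass at most $\eps$.
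\end{proof}

\subsubsection{The category argument}

For integers $0\leq j<k$, let $\mathcal O_{j,k}$ be the set of $m\in\C$ with the following property. There are a time $c>k$, pairwise disjoint future sets $F_1,\dots,F_\ell$, and probability measures $\nu_i$ carried by $\{(x,p) : (c,x)\in F_i\}$, such that
\begin{equation}\label{eqn.defect}
\E_j\Big[\dist\big(Q_{k,c}(Z_k,\cdot),\ \mathrm{conv}(\nu_1,\dots,\nu_\ell)\big)\Big]<\frac1k .
\end{equation}
Here $\mathrm{conv}$ is the convex hull and the distance is taken in total variation. Let $\mathcal V_{j,k}$ be the set of $m\in\C$ such that, for some $c>j$,
\[
\Pb_j\left(\int_j^c\frac{m^2}{H}\,dt>k\right)>1-\frac1k .
\]

\begin{prop}\label{pro.dense}
The sets $\mathcal O_{j,k}$ and $\mathcal V_{j,k}$ are open and dense in $\C$.
\end{prop}

\begin{proof}
By Proposition \ref{pro.basic}, the law of $Z_k$ and each measure $Q_{k,c}(z,\cdot)$ depend continuously on $m$ in total variation. For fixed $c$ and $(\nu_i)$, the left side of (\ref{eqn.defect}) is thus continuous in $m$, and $\mathcal O_{j,k}$ is open.

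To prove density, let $m_0\in\C$, $a>k$ and $\eps>0$. We keep $m=m_0$ on $\{t\leq a\}$ and construct $m$ after time $a$.

Apply Lemma \ref{lem.gather} to the law of $x_a$ under $\Pb_j$. It gives $b$, the sets $F_i$ and the points $q_i$. By Lemma \ref{lem.flight}, there are $\eta>0$ and disjoint open neighborhoods $O_i$ of the $q_i$ such that
\[
\|\Pi(y,\cdot)-\Pi(q_i,\cdot)\|\leq3\eps\qquad\hbox{for } y\in O_i .
\]
The kernel $\Pi$ does not depend on $m$. Set $O:=\bigcup_iO_i$. Lemma \ref{lem.gather} provides a drift, and Lemma \ref{lem.wall}, applied with $U=\Phi_b^{-1}(O)$, provides $m$ on $[a,b]$ such that
\[
\Pb_j(x_b\in O)\geq1-2\eps .
\]

Write $\rho_t:=Q_{k,t}(Z_k,\cdot)$. This is a random absolutely continuous measure, which depends only on the values of $m$ before time $t$. By dominated convergence, (\ref{eqn.flight}) and Lemma \ref{lem.layer} hold in mean for such random measures. We can therefore define $m$ successively on $[b,b+\eta]$ and on $[b+\eta,b+2\eta]$ so that $\E_j\|\bar\rho_{b+2\eta}-\bar\rho_b\Pi\|\leq2\eps$. We then put $m=R$ after time $b+2\eta$, and $c:=b+2\eta+1/R$. With $S:=S^R_{b+2\eta}$ and $R$ large,
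\[
\E_j\|\rho_c-\bar\rho_b\,\Pi S\|\leq3\eps .
\]
Let $\nu_i:=(\Pi S)(q_i,\cdot)$. This measure is carried by points $(x,p)$ such that $(c,x)\in J^+(b,q_i)\subset F_i$. Moreover,
\[
\Big\|\bar\rho_b\,\Pi S-\sum_i\bar\rho_b(O_i)\,\nu_i-\bar\rho_b(\Sigma\setminus O)\,\nu_1\Big\|\leq3\eps+2\,\bar\rho_b(\Sigma\setminus O).
\]
So the left side of (\ref{eqn.defect}) is at most $10\eps$. The function $m$ has finitely many jumps. We remove them one at a time by Lemma \ref{lem.duhamel} and dominated convergence, at a total cost of $\eps$. This does not change $m$ on $\{t\leq a\}$. If $11\eps<1/k$, the resulting function lies in $\mathcal O_{j,k}$, which is therefore dense.

The law of the path on $[j,c]$ depends weakly continuously on $m$, so $\mathcal V_{j,k}$ is open. For density, keep $m=m_0$ up to time $a$ and put $m=R$ afterwards. Rescale as in the proof of Lemma \ref{lem.layer}. As $R\to+\infty$, the proper time spent in $[a,a+L/R]$ converges in law to the proper time that Dudley's diffusion needs to go from rest to the slice $\tilde t=L$. This tends to infinity with $L$, since Dudley's diffusion does not explode. So the required inequality holds for $L$ large and then $R$ large. It persists if we discard a short initial interval $[a,a+\delta]$ and remove the jump there by Lemma \ref{lem.duhamel}.
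\end{proof}

\begin{proof}[Proof of Theorem \ref{the.generic}]
Let $\mathcal R$ be the intersection of all the sets $\mathcal O_{j,k}$ and $\mathcal V_{j,k}$. It is a dense $G_\delta$ set by Baire's theorem. Fix $m\in\mathcal R$ and $j\geq0$. The lifetime is infinite $\Pb_j$-almost surely, because $m\in\mathcal V_{j,k}$ for all $k>j$.

Let $B\in\Inv$, $u(s,z):=\Pb_{(s,z)}(B)$ and $M_k:=u(k,Z_k)$. Then $M_k\to\mathbf 1_B$ in $L^1(\Pb_j)$. For $k>j$, take $c$, $F_i$ and $\nu_i$ as in (\ref{eqn.defect}), and define
\[
\alpha_i:=\int u(c,\cdot)\,d\nu_i,\qquad G_k:=\sum_i\alpha_i\,\mathbf 1_{\{\xi_\infty\cap F_i\neq\emptyset\}} .
\]
The set $\xi_\infty$ meets $F_i$ if and only if the path enters $F_i$, in which case it stays there. This happens for at most one $i$. So $G_k$ is a measurable function of $\xi_\infty$ with values in $[0,1]$, and $\E_{(c,z)}[G_k]=\alpha_i$ for $\nu_i$-almost every $z$.

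The function $z\mapsto\E_{(c,z)}[\mathbf 1_B-G_k]$ is bounded by $1$ and has integral zero against each $\nu_i$. By the Markov property and (\ref{eqn.defect}),
\[
\E_j\big|\,\E_j[\mathbf 1_B-G_k\mid Z_k]\,\big|<1/k .
\]
Since $\mathbf 1_B-G_k$ has the sign of $2\cdot\mathbf 1_B-1$, we get
\begin{align*}
\E_j|\mathbf 1_B-G_k|&=\E_j\big[(\mathbf 1_B-G_k)(2\cdot\mathbf 1_B-1)\big]\\
&\leq\E_j\big[(\mathbf 1_B-G_k)(2M_k-1)\big]+2\,\E_j|\mathbf 1_B-M_k|
\ \leq\ \frac1k+2\,\E_j|\mathbf 1_B-M_k| .
\end{align*}
The right side tends to zero. So $B$ belongs to $\sigma(\xi_\infty)$ up to a $\Pb_j$-negligible set. The reduction at the end of Section \ref{sec.prelim} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.liouville}]
Suppose that $I^+(\xi)$ and $I^+(\xi')$ are disjoint. For every $m$, the probability of entering $I^+(\xi)$ is a bounded harmonic function, equal to $1$ over $I^+(\xi)$ and to $0$ over $I^+(\xi')$.

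If there is no such pair, any two future sets intersect, so $\ell=1$ in (\ref{eqn.defect}). For $m\in\mathcal R$, and with the notation above, $\E_j|M_k-\alpha_1|<1/k$, where the constant $\alpha_1$ depends on $k$. Hence $\mathbf 1_B$ is $\Pb_j$-almost surely constant. Every bounded harmonic function is then constant on $\{t<j\}$ for each $j$, and so is constant.
\end{proof}

\subsection{Poisson boundary and light rays}\label{sec.rays}

\begin{proof}[Proof of Theorem \ref{the.rays}]
We may assume that $a$ is a non-negative integer. Extend $m_0$ from $\{t\leq a\}$ to $\{t\leq a+1\}$ so that it is constant near $t=a+1$. Fix a complete distance on $\mathcal N$ that induces its topology.

We define $m$ on $[n,n+1]$ by induction on the integer $n\geq a+1$. It is a smooth function of $t$ alone, which drops quickly from its previous constant value to a much smaller one. In this way $\int_n^{n+1}(m^2+m^3)\,dt$ is as small as we wish. We choose it so small that, under $\Pb_j$ and for all integers $0\leq j\leq l<n$,
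\begin{gather}
\big\|\mathrm{Law}(Y_l,Y_{n+1})-\mathrm{Law}(Y_l,Y_n)\big\|\leq2^{-n},\label{eqn.tv}\\
\Pb_j\Big(\sup_{n\leq t\leq n+1}\dist(Y_t,Y_n)>2^{-n}\Big)\leq2^{-n}.\label{eqn.close}
\end{gather}
Condition (\ref{eqn.tv}) can be met by Lemma \ref{lem.duhamel}, applied to the conditional law of $Z_n$ given $Z_l$, and dominated convergence. Condition (\ref{eqn.close}) can be met because, on compact subsets of $\mathcal N$, the drift and the diffusion matrix of $Y_t$ are $O(m^2+m^3)$.

Work under $\Pb_j$. By (\ref{eqn.close}) and the Borel--Cantelli lemma, $Y_t$ converges almost surely to some $Y_\infty\in\mathcal N$. By (\ref{eqn.tv}), the law of $(Y_l,Y_n)$ converges in total variation, necessarily to that of $(Y_l,Y_\infty)$. In particular, the law of $Y_\infty$ is absolutely continuous, and for large $l$,
\[
\big\|\mathrm{Law}(Y_l,Y_\infty)-\mathrm{Law}(Y_l,Y_{l+1})\big\|\leq2^{-l}.
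\]
Let $u$ be harmonic with values in $[0,1]$, and put $u_l(y):=u(l,N_{0,l}(y))$, so that $u_l(Y_l)=u(l,Z_l)$. Then
\[
\E_j|u_{l+1}(Y_\infty)-u_l(Y_l)|\leq\E_j|u_{l+1}(Y_{l+1})-u_l(Y_l)|+2^{-l}\longrightarrow0 .
\]
Thus $\lim_tu(t,Z_t)$ is the limit in $L^1$ of the variables $u_{l+1}(Y_\infty)$. This proves the first two points.

For $\xi\in\M$, let $B_n\subset\mathcal N$ be the set of light rays that are in $I^+(\xi)$ at time $n$. These sets are open and increase to the set $B$ of the rays whose past contains $\xi$. We have $\xi\in\xi_\infty$ if and only if $Y_n\in B_n$ for all large $n$. This is the case when $Y_\infty\in B$. On the other hand,
\[
\Pb_j(\xi\in\xi_\infty)=\lim_n\Pb_j(Y_n\in B_n)\leq\lim_n\Pb_j(Y_n\in B)=\Pb_j(Y_\infty\in B).
\]
So the events $\{\xi\in\xi_\infty\}$ and $\{Y_\infty\in B\}$ agree almost surely. Letting $\xi$ run through a countable dense set, we find that $\xi_\infty$ is the past of $Y_\infty$.

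As in Section \ref{sec.prelim}, all these conclusions pass to every starting point. Finally, the past of a ray does not change when its momentum is dilated. If $Y_\infty$ were almost surely a function of $\xi_\infty$, its law would be carried by a measurable set meeting each dilation orbit at most once. Such a set is $\lambda$-negligible, which contradicts the first point.
\end{proof}

\subsection{Poisson boundary in the presence of redshift}\label{sec.red}

In this section Hypothesis \ref{hyp} is in force and the starting point is fixed. We show that the energy is tight, that past light cones contract, and that small values of harmonic functions propagate to the future.

\subsubsection{Tightness of the energy}

\begin{lem}\label{lem.tight}
There is a constant $C$ such that $\Pb\big(\sup_{n\leq t\leq n+1}H>L\big)\leq C/L$ for all $L>0$ and all large $n$, where $H$ is evaluated at $(t,Z_t)$.
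\end{lem}

\begin{proof}
Choose $T$ with $C_0e^{-\kappa T}\leq1/2$. For $t\geq0$ and $z\in\mathcal N$, let $V(t,z)$ be the integral over $r\in[t,t+T]$ of the norm of the momentum of $N_{t,r}(z)$. The redshift condition gives
\[
(\partial_t+\A_0)V\leq-|p|/2 .
\]
The function $V$ is homogeneous of degree one in $p$. By bounded geometry it is comparable to $|p|$, and in normal coordinates $|\partial_x^\alpha\partial_p^\beta V|\leq C|p|^{1-|\beta|}$ for $|\alpha|+|\beta|\leq2$. By (\ref{eqn.A}), the function $(\A-\A_0)V$ is therefore bounded on $\{|p|\geq1\}$.

Multiplying $V$ by a cut-off function of $|p|$ that vanishes on $\{|p|\leq1\}$, we get a smooth function $\tilde V$ with $(\partial_t+\A)\tilde V\leq-c\tilde V+C$ for some $c>0$. Hence $\E[H(t,Z_t)]$ is bounded in $t$. Inequality (\ref{eqn.H}) now holds with a uniform constant, so $e^{-Ct}H(t,Z_t)$ is a supermartingale. The maximal inequality concludes.
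\end{proof}

\subsubsection{Contraction of past light cones}

For $x\in\Sigma$ and $\xi\in\{t\geq0\}$, let $\theta_x(\xi)$ be the largest $s\geq0$ such that $(s,x)\in J^-(\xi)$. We set $\theta_x(\xi)=0$ if there is no such $s$. This function is continuous in $\xi$, because the causal relation is closed and the chronological relation is open. The next lemma is an integrated form of the classical relation between redshift and the spacing of arrival times.

\begin{lem}\label{lem.cone}
For every $C^1$ curve $\zeta_r=(t_r,y_r)$, $0\leq r\leq1$, in $\{t\geq0\}$,
\[
\big|e^{-\kappa\theta_x(\zeta_1)}-e^{-\kappa\theta_x(\zeta_0)}\big|\leq\kappa C_0\int_0^1e^{-\kappa t_r}\big(|\dot t_r|+|\dot y_r|\big)\,dr .
\]
\end{lem}

\begin{proof}
By approximation, we may assume that the curve is smooth. By continuity and symmetry, it suffices to bound the upper right derivative of $e^{-\kappa\theta_x(\zeta_r)}$ at each point, say at $r=0$, by $\kappa C_0e^{-\kappa t_0}\nu$, where $\nu:=|\dot t_0|+|\dot y_0|$. There is nothing to prove if $\theta:=\theta_x(\zeta_0)$ vanishes. Otherwise, let $\beta>C_0e^{-\kappa(t_0-\theta)}\nu$. The bound follows if we show that $(\theta-\beta r,x)\in I^-(\zeta_r)$ for small $r>0$.

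If $\zeta_0=(\theta,x)$, this holds because $\beta>\nu$. If not, the maximality of $\theta$ shows that $\zeta_0\notin I^+(\theta,x)$. So $(\theta,x)$ is joined to $\zeta_0$ by a null geodesic $\gamma:[0,1]\to\M$ of $g_1=-dt^2+h_t$. Call $p$ and $p'$ its initial and final momenta. By the redshift condition,
\[
g_1(\gamma'(0),-\beta\partial_t)=\beta|p|>\nu|p'|\geq g_1(\gamma'(1),\dot\zeta_0).
\]
Let $\Xi$ be the vector field along $\gamma$ that is affine in a parallel frame, with $\Xi(0)=-\beta\partial_t$ and $\Xi(1)=\dot\zeta_0$. Then $g_1(\nabla_{\gamma'}\Xi,\gamma')$ is a negative constant. Take a variation $\gamma_r$ of $\gamma$ with variation field $\Xi$ and endpoints $(\theta-\beta r,x)$ and $\zeta_r$. At $r=0$,
\[
\partial_r\,g_1(\gamma_r',\gamma_r')=2g_1(\nabla_{\gamma'}\Xi,\gamma')<0 ,
\]
so $\gamma_r$ is timelike for small $r>0$.
\end{proof}

\begin{lem}\label{lem.diam}
There is a deterministic constant $D$ such that, for all large $n$, every point $(n,x)$ of $\xi_\infty$ satisfies $\dist_{h_n}(x,x_n)\leq D$.
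\end{lem}

\begin{proof}
Choose $T$ with $1+2C_0e^{-\kappa T}\leq e^{\kappa}$. If $(n,x)\in\xi_\infty$, then $\theta_x(\xi_t)\geq n$ for all large $t$. Apply Lemma \ref{lem.cone} to the path between the times $n+T$ and $t$. Its speed is less than one, so
\[
e^{-\kappa\theta_x(\xi_{n+T})}\leq e^{-\kappa n}+2C_0e^{-\kappa(n+T)}\leq e^{-\kappa(n-1)} .
\]
Hence $\xi_{n+T}$ lies in the causal future of $(n-1,x)$. It also lies in that of $(n,x_n)$. The metrics $h_t$ with $n-1\leq t\leq n+T$ are uniformly equivalent to $h_n$, which gives the bound.
\end{proof}

\subsubsection{Identification of the Poisson boundary}

\begin{lem}\label{lem.harnack}
Let $L,\eps>0$ and $T>\delta>0$. There is $\eta>0$ with the following property. Suppose that $u$ is harmonic with values in $[0,1]$, and that $u(s,x,p)\leq\eta$ for some $s\geq1$ and $|p|\leq L$. Then $u(s+T,y,0)\leq\eps$ for all $(s+T,y)\in J^+(s+\delta,x)$.
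\end{lem}

\begin{proof}
Otherwise, there are sequences $u_n,s_n,x_n,p_n,y_n$ as in the statement, with $u_n(s_n,x_n,p_n)\to0$ and $u_n(s_n+T,y_n,0)>\eps$. Translate time so that $s_n$ becomes $0$. By bounded geometry and the Cheeger--Gromov compactness theorem (see \cite{hamilton}), a subsequence of the data $(\Sigma,h,m)$, pointed at $x_n$, converges smoothly on the time interval $[-1,T+2]$. We may assume that $(x_n,p_n)\to(x,p)$ and $y_n\to y$ in the limit space. Causal curves pass to the limit, so $(T,y)\in J^+(\delta,x)\subset I^+(0,x)$.

We may also assume that $u_n(T+1,\cdot)$ converges weakly-$*$ in $L^\infty$ to a function $\varphi\geq0$. Define $u(t,\cdot):=Q_{t,T+1}\varphi$ for $t<T+1$, using the kernels of the limit space. By the second point of Proposition \ref{pro.basic}, the function $u$ is continuous, $u(0,x,p)=0$ and $u(T,y,0)\geq\eps$.

The Markov property shows that $u(T,\cdot)$ vanishes on the support of $Q_{0,T}((x,p),\cdot)$. The noise is non-degenerate in $p$, and $p\mapsto\partial_pH$ is a diffeomorphism onto the open unit ball. So every smooth timelike curve with the right initial velocity is a controlled trajectory. One of them reaches $(T,y)$ with zero momentum, because $(T,y)\in I^+(0,x)$. By the support theorem \cite{SV}, the point $(y,0)$ lies in the above support, a contradiction.
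\end{proof}

\begin{proof}[Proof of Theorem \ref{the.red}]
Fix a dense sequence in $\Sigma$. For an integer $n$, let $y_n$ be its first term $y$ such that $(n,y)\in\xi_\infty$. This is a measurable function of $\xi_\infty$. Let $B\in\Inv$ and $u(s,z):=\Pb_{(s,z)}(B)$. We show that
\begin{equation}\label{eqn.fatou}
u(n,y_n,0)\longrightarrow\mathbf 1_B\qquad\hbox{in probability}.
\end{equation}
Let $\eps>0$. By Lemma \ref{lem.tight}, there is $L$ such that the event $\Omega_n:=\{\sup_{n\leq t\leq n+1}H\leq L\}$ has probability at least $1-\eps$ for all large $n$.

On $\Omega_n$, the speed $|\dot x_t|=|p_t|/H$ is at most a constant $v<1$ during $[n,n+1]$. Run the same spatial curve over the shorter time interval $[n+2\delta,n+1]$. Its speed is then at most $ve^{C\delta}/(1-2\delta)$, which is less than one for some $\delta>0$ depending only on $L$. Therefore $\xi_{n+1}\in I^+(n+2\delta,x_n)$, and
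\[
\theta_{x_n}(\xi_{n+T})\geq n+2\delta\qquad\hbox{for every integer } T\geq1 .
\]
By Lemma \ref{lem.diam}, the points $x_{n+T}$ and $y_{n+T}$ are at distance at most $D$ in the slice at time $n+T$. Lemma \ref{lem.cone} gives
\[
e^{-\kappa\theta_{x_n}(n+T,\,y_{n+T})}\leq e^{-\kappa(n+2\delta)}+\kappa C_0D\,e^{-\kappa(n+T)}\leq e^{-\kappa(n+\delta)},
\]
once $T$ is large in terms of $\delta$. Fix such a $T$. On $\Omega_n$, we have shown that $(n+T,y_{n+T})\in J^+(n+\delta,x_n)$.

Let $\eta$ be given by Lemma \ref{lem.harnack}, and apply that lemma to $u$ on $B^c$ and to $1-u$ on $B$. We obtain $|u(n+T,y_{n+T},0)-\mathbf 1_B|\leq\eps$ on the event $\Omega_n\cap\{|u(n,Z_n)-\mathbf 1_B|\leq\eta\}$. Since $u(n,Z_n)\to\mathbf 1_B$ almost surely, this event has probability at least $1-2\eps$ for large $n$. This proves (\ref{eqn.fatou}).

The left side of (\ref{eqn.fatou}) is a function of $\xi_\infty$ that does not depend on the starting point. The convergence therefore also holds under each $\Pb_j$, and the reduction of Section \ref{sec.prelim} ends the proof.
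\end{proof}

\begin{rmk}
Hypothesis \ref{hyp} is sufficient but not necessary: Minkowski space-time has no redshift, yet its Poisson boundary is the causal boundary \cite{bailleul08}. We do not know a geometric condition on a given metric that is both necessary and sufficient. By Theorems \ref{the.generic} and \ref{the.rays}, such a condition cannot be expressed in terms of the causal structure alone.
\end{rmk}

\end{document}
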